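\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\lex}{\le_{\mathrm{lex}}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\begin{center}
{\huge\textbf{The Limits of Unilateral Control\\[4pt] in the Misinformation Game}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent\textbf{In the repeated misinformation game, a news producer with one round of memory can impose a linear relation between the false stories it publishes and the engagement it receives, whatever its readers do. Here we determine what else a producer can impose. We find every constraint on long-run outcome probabilities that any strategy can enforce. All of them are enforced exactly by strategies that remember only the latest response to each type of story, and some cannot be enforced by recalling any fixed number of rounds. With unbounded memory, a producer can also impose nonlinear laws on realized frequencies, and we give an explicit necessary and sufficient condition for this. For inattentive readers and noisy observations, we characterize the systems of linear constraints that finite memory can enforce against readers who know the producer's state. That result holds in every finite repeated game. Finally, we find the sharp level of attention to accuracy above which no producer can make false stories appear more engaging than true ones.}

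\bigskip

Engagement data record the choices of those who produce news as well as those who read it. Stewart, Arechar, Rand and Plotkin \cite{SARP} made this point using a repeated game between a transmitter of stories and a group of receivers. Their main analytical result is that a memory-1 transmitter enforces a linear relation between misinformation and engagement, against every receiver strategy.

That relation belongs to the theory of zero-determinant strategies \cite{PD,Akin,MH}. It is now known exactly when a single linear relation can be enforced, both by memory-1 strategies \cite{Ueda22} and by arbitrary strategies \cite{DM,Ueda26b}. More general constraints are the subject of approachability theory \cite{Blackwell}. There, however, the general constructions either use unbounded memory or leave a residual error \cite{LS}, and the criterion for non-convex constraints is implicit \cite{Hou,Spinat}.

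We first replace the relation of \cite{SARP} with the complete list of constraints enforceable in the same sense, together with finite-memory strategies that enforce them without error. We then characterize nonlinear laws, and extend the finite-memory analysis to arbitrary attention and noise. Last, we bound the distortion that a transmitter can produce in the engagement of a reader who learns. Proofs follow the Methods.

\head{The game.}
In each round the transmitter publishes a story of type $i\in I$, where $|I|=m\ge2$, and the receivers give a response $k$ from a finite set $K$. The response may depend on the whole history and on the type of the current story. In \cite{SARP} stories are true or false, $I=\{t,f\}$, and $k\in\{0,\dots,N\}$ counts the receivers who engage. For one receiver we write $c$ and $n$ for engaging and not engaging. Larger $m$ allows for degrees of accuracy.

A \emph{pattern} is a probability distribution $v=(v_{ik})$ on outcomes. We write $v_i=\sum_kv_{ik}$, and $\e_{ik}$ for the point mass at $(i,k)$. Let $X^T_{ik}$ count the outcomes $(i,k)$ in the first $T$ rounds. A strategy enforces a set $S$ of patterns \emph{in the mean} if, against every receiver strategy, all limit points of $\E X^T/T$ lie in $S$. This is the sense used in \cite{SARP}. It enforces $S$ \emph{along the path} if, against every receiver strategy, almost surely all limit points of $X^T/T$ lie in $S$.

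\head{Transmitter strategies.}
A memory-1 transmitter publishes a true story with probability $r_{ki}$ after outcome $(i,k)$. The result of \cite{SARP} is that it enforces
\begin{equation}\label{zd}
\sum_k(1-r_{kt})\,v_{tk}=\sum_k r_{kf}\,v_{fk}.
\end{equation}
For one receiver and $(r_{nt},r_{ct},r_{nf},r_{cf})=(\alpha,\alpha+\gamma,\beta,\beta+\theta)$ this is their Eq.~3, namely $(1-\alpha+\beta)v_f=1-\alpha-\theta v_{fc}-\gamma v_{tc}$.

We introduce a different kind of memory. A \emph{last-response strategy} keeps a record $\kk=(k_i)\in K^I$ of the most recent response to each type of story, starting from an arbitrary record. It publishes type $i$ with probability $x_i(\kk)$. We call $x$ its \emph{table}, and define
\begin{equation}\label{poly}
u(\kk)=\sum_i x_i(\kk)\,\e_{ik_i},\qquad P(x)=\operatorname{conv}\{u(\kk):\kk\in K^I\}.
\end{equation}
Thus $u(\kk)$ is the pattern produced by receivers who follow the \emph{rule} $\kk$, always answering type $i$ with $k_i$.

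\head{Characterizing enforceable constraints.}
These strategies account for everything that can be enforced in the mean.

\begin{theorem}\label{t1}
For an arbitrary set $S$ of patterns, the following are equivalent.
\begin{enumerate}
\item[(i)] Some strategy, with any amount of memory, enforces $S$ in the mean.
\item[(ii)] Some finite-memory strategy enforces $S$ along the path.
\item[(iii)] $S$ contains $P(x)$ for some table $x$.
\end{enumerate}
The last-response strategy with table $x$ enforces $P(x)$ in both senses, and keeps $\E X^T/T$ within distance $2m/T$ of $P(x)$ for every $T$.
\end{theorem}

In particular, any enforceable system of equations and inequalities in the game of \cite{SARP} can be enforced exactly with $(N+1)^2$ memory states, however many constraints it contains.

If all entries of $x$ are positive, then $u(\kk)$ is the only point of $P(x)$ supported on the outcomes $(i,k_i)$. So $P(x')\subseteq P(x)$ forces $x'=x$, and $P(x)$ is a \emph{minimal} enforceable set. For true and false stories, write $\omega_{kl}$ for the odds of a false story when the record is $k_t=k$, $k_f=l$. Eq.~\ref{zd}, with positive coefficients, describes the polytope with $\omega_{kl}=(1-r_{kt})/r_{lf}$. These relations form a family with $2N+1$ parameters, inside a family of minimal constraints with $(N+1)^2$ parameters. Moving to memory-$L$ strategies, which condition on the last $L$ outcomes, does not capture every enforceable constraint either.

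\begin{proposition}\label{p1}
With two receivers, there is a table $x$ such that no memory-$L$ strategy enforces $P(x)$, in either sense, for any $L$.
\end{proposition}

\head{Nonlinear laws of engagement.}
Theorem~\ref{t1} leaves one possibility open: enforcement along the path with unbounded memory. We ask when a transmitter can make its mix of stories a prescribed function of the responses that each type receives.

A \emph{profile} $y=(y_i)_{i\in I}$ assigns to each type a strictly positive distribution on $K$. A \emph{law} is any function $F$ from profiles to strictly positive distributions on $I$. No regularity is assumed. The law prescribes the patterns $v_{ik}=F_i(y)y_{ik}$, and we write $\Gamma$ for the set of their positive multiples. After $T$ rounds the observed mix and profile are
\[
z^T_i=\frac{\sum_kX^T_{ik}}{T},\qquad y^T_{ik}=\frac{X^T_{ik}+1}{\sum_l(X^T_{il}+1)}.
\]
A play \emph{obeys} $F$ if $z^T\to F(y)$ along every subsequence on which $y^T$ converges to a profile $y$. The law is \emph{enforceable} if some transmitter strategy makes the play obey it almost surely, against every receiver strategy.

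\begin{theorem}\label{t2}
A law is enforceable if and only if, for all $v,v'\in\Gamma$, the $m$ intervals
\begin{equation}\label{int}
J_i=\Big[\min_k\frac{v'_{ik}}{v_{ik}},\ \max_k\frac{v'_{ik}}{v_{ik}}\Big]
\end{equation}
have a connected union. If the condition holds, a deterministic strategy enforces the law and keeps the counts $X^T$ within distance $m$ of $\Gamma$ in every round. If it fails, there is a deterministic receiver strategy under which no play obeys the law.
\end{theorem}

For one receiver and two types, a law gives the odds $\Omega=v_f/v_t$ as a function of the engagement rates per story, $E_t=v_{tc}/v_t$ and $E_f=v_{fc}/v_f$. The criterion becomes
\begin{equation}\label{mono}
\begin{aligned}
&\text{in }E_t:&& \Omega/E_t\text{ is non-increasing and }\Omega/(1-E_t)\text{ is non-decreasing;}\\
&\text{in }E_f:&& \Omega\,(1-E_f)\text{ is non-increasing and }\Omega\,E_f\text{ is non-decreasing.}
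\end{aligned}
\end{equation}
For example, $\Omega=E_t^{\,\mu}(1-E_f)^{-\nu}$ is enforceable exactly when $0\le\mu,\nu\le1$. The corners of this square are linear relations of the form Eq.~\ref{zd}. At $(\mu,\nu)=(\tfrac12,0)$ the transmitter enforces $v_f^2=v_tv_{tc}$ along the path. This cannot be done with finite memory, or in the mean.

\head{Inattentive receivers and noise.}
So far the receivers could recognize every story. More can be enforced against receivers of limited attention, and less if the transmitter observes them imperfectly. To cover all such cases, consider any finite repeated game. The transmitter chooses $i\in I$ while the receivers simultaneously choose $r\in R$. The transmitter then sees a signal $o\in O$, which includes its own choice, with probability $Q(o\,|\,i,r)$. Given $g(i,r)\in\R^d$, it aims to enforce the $d$ inequalities
\begin{equation}\label{sys}
\limsup_{T\to\infty}\frac1T\,\E\sum_{\tau=1}^Tg(i_\tau,r_\tau)\le0.
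\end{equation}
An equation counts as two inequalities. A finite-memory strategy enforces Eq.~\ref{sys} \emph{openly} if it succeeds even when the receivers are told its current state. For memory-$L$ strategies based on public signals, this is no restriction.

Extend $Q$ and $g$ linearly to distributions $p$ on $I$. A \emph{plan} is such a distribution together with a conservative estimate $\hat g:O\to\R^d$, meaning that
\begin{equation}\label{plan}
\sum_oQ(o\,|\,p,r)\,\hat g(o)\ge g(p,r)\qquad\text{for all }r.
\end{equation}
Write $z\lex0$ if the vector $z$ is zero or its first non-zero entry is negative.

\begin{theorem}\label{t3}
Some finite-memory strategy openly enforces Eq.~\ref{sys} if and only if, for every non-negative $d\times d$ matrix $\Lambda$, there is a plan with $\Lambda\hat g(o)\lex0$ for all $o$. The strategy can then be chosen so that the inequalities also hold almost surely for realized averages. If the signal reveals $r$, the condition is that for every such $\Lambda$ there is a $p$ with $\Lambda g(p,r)\lex0$ for all $r$.
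\end{theorem}

We give two applications. Both concern a single receiver who, as in \cite{SARP}, recognizes the story with probability $a_0$, and then engages exactly when it is true. Otherwise the receiver follows a default decision $r\in\{0,1\}$, where $1$ means engage. Engagement pays the receiver $\pi_t>0$ for a true story and $\pi_f<0$ for a false one.

First, let $a_0=0$ and $0<\eta<1$. With unbounded memory the transmitter can enforce both $v_{fc}\ge\eta v_f$ and $v_{tc}\le\eta v_t$, so that false stories perform at least as well as true ones. No finite-memory strategy does so openly. Second, let $0<a_0<1$. Then a finite-memory transmitter can fix the receiver's payoff at any value in $(0,a_0\pi_t)$. Neither constraint can be enforced against the unrestricted receivers of Theorem~\ref{t1}.

\head{Attention and engagement with false stories.}
The simulations in \cite{SARP} show truth-seeking readers engaging more with false stories when they pay little attention to payoffs. We ask how large this effect can be. Take the receiver just described, with $a_0<1$, whose default is to engage with a fixed probability $q$. The receiver revises $q$ by local optimization, with attention to payoffs $\sigma$ (see Methods). Let $G(\sigma)$ be the supremum of the gap $E_f-E_t$ over finite-memory transmitters that publish both types, with stories pooled over the stationary distribution of $q$.

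\begin{theorem}\label{t4}
We have $G(\sigma)\le1-2a_0$ for all $\sigma$, and
\[
G(0)=\frac{1-3a_0}{2},\qquad\lim_{\sigma\to\infty}G(\sigma)=1-2a_0.
\]
\end{theorem}

So a positive gap is possible for some $\sigma$ if and only if $a_0<1/2$, and it is then possible for all sufficiently large $\sigma$. Inattention to payoffs is not required. This concerns a transmitter committed to its strategy, so it does not conflict with the co-optimization results of \cite{SARP}. In our construction for large $\sigma$, false stories are rare and the receiver may approach stationarity slowly.

\section*{Discussion}

A producer needs little information to exercise all the control that is possible in the mean. The latest response to each kind of story is enough, although that response may lie arbitrarily far in the past. Longer records add nonlinear control over realized frequencies, which are the quantities that engagement data report. These findings strengthen the warning of \cite{SARP} against reading preferences from engagement. Any dependence satisfying Eq.~\ref{mono} can be produced by the transmitter alone.

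Our results have three limits. We treat undiscounted play. Theorem~\ref{t2} classifies laws, and does not make the criterion of \cite{Hou,Spinat} explicit for sets that are not graphs. And while Theorem~\ref{t1} allows the transmitter's memory to be hidden, we have not determined whether hidden memory can enforce more than Theorem~\ref{t3} permits.

\section*{Methods}

\noindent\textbf{Conventions.}
Distances and $|\cdot|$ for vectors refer to the $\ell^1$ norm. Vector inequalities are entrywise, and $\ll$ means strict inequality in every entry. Row $i$ of an array $W$ is $W_i$, and the profile of a positive array consists of its normalized rows. The receivers are treated as one player, so they may coordinate. A \emph{finite-memory} strategy has finitely many states and a possibly random initial state. It draws each story from a distribution fixed by the state. It draws the next state from a distribution fixed by the state and the observed outcome or signal.

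\head{Cited results.}
Besides standard fixed-point, minimax and limit theorems, we use two results. In a finite Markov decision process in which every state can be reached from every other, the optimal average reward is a constant $\gamma$, attained by a stationary policy. Moreover there is a function $h$ on states with
\begin{equation}\label{mdp}
\text{reward}(s,r)+\E[h(s')\,|\,s,r]\le\gamma+h(s)
\end{equation}
for all states $s$ and actions $r$, where $s'$ is the next state \cite[Chs.~8--9]{Puterman}. In one example we use Blackwell's theorem \cite{Blackwell}: if actions are observed, and every mixed action of the opponent has a reply that puts the expected vector payoff in a given closed convex set, then some strategy drives the average payoff to that set almost surely.

\head{Receiver learning.}
Let $f(q)$ be the long-run expected fraction of false stories against default probability $q$. The receiver's payoff is
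\[
w(q)=\pi_t(1-f(q))\big(a_0+(1-a_0)q\big)+\pi_ff(q)(1-a_0)q.
\]
The receiver proposes $q'$ uniformly from a small interval centered at $q$. We take proposals outside $[0,1]$ to be rejected. Other proposals are accepted with the Fermi probability $1/(1+e^{\sigma(w(q)-w(q'))})$ used in \cite{SARP}. By detailed balance, the stationary density is proportional to $e^{\sigma w(q)}$.

\section*{Detailed analysis of enforceable constraints}

\subsection*{Patterns produced by a last-response strategy}

We begin with the final claim of Theorem~\ref{t1}, which shows that (iii) implies (i) and (ii). Publishing type $i$ erases the outcome $(i,k_i)$ from the record and writes the new outcome in its place. Let $D^T$ count the outcomes erased in the first $T$ rounds, and let $\kk^\tau$ be the record after round $\tau$. Then
\[
X^T-D^T=\sum_i\e_{ik_i^T}-\sum_i\e_{ik_i^0},\qquad\text{so}\qquad|X^T-D^T|\le2m.
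\]
Given the first $\tau-1$ rounds, the outcome erased in round $\tau$ has distribution $u(\kk^{\tau-1})$, whatever the receivers do next. Hence $D^T-\sum_{\tau\le T}u(\kk^{\tau-1})$ is a martingale with bounded increments. It has mean zero and is almost surely $o(T)$. The average of the points $u(\kk^{\tau-1})$ lies in the compact convex set $P(x)$, which proves the claim.

\subsection*{Necessary conditions for enforcement}

Suppose (i) holds. Choose a subsequence along which $\E X^T/T$ converges against each of the finitely many rules $\kk$. The limit against $\kk$ is supported on the outcomes $(i,k_i)$, so these limits are the points $u(\kk)$ of some table $x$. Receivers who privately draw one rule from a distribution $\mu$, and follow it forever, produce the limit point $\sum\mu_\kk u(\kk)$. Thus $P(x)\subseteq S$.

Suppose (ii) holds, for a strategy with $M$ states that the receivers need not see. Join $s$ to $s'$ if this transition has positive probability under uniformly random responses. Choose a closed, strongly connected set $\mathcal C$ of states that is reachable from the start. Each rule $\kk$ defines a Markov chain on $\mathcal C$. Choose a recurrent class $\mathcal C_\kk$ of this chain, and let $u(\kk)$ be its stationary pattern. These patterns define a table $x$. Fix $v=\sum\mu_\kk u(\kk)\in P(x)$.

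Call it a \emph{shuffle} when the receivers respond uniformly at random for a number of rounds drawn uniformly from $\{0,\dots,M\}$. They begin with one shuffle, which puts the state in $\mathcal C$ with positive probability. They then make attempts $j=1,2,\dots$. In attempt $j$, for each $\kk$ in turn, they shuffle and then follow $\kk$ for $\lfloor\mu_\kk\,j!\rfloor$ rounds.

From any state in $\mathcal C$, a shuffle ends in $\mathcal C_\kk$ with probability bounded away from zero. All earlier attempts together take $o(j!)$ rounds. By the ergodic theorem, there are therefore $\varepsilon_j\to0$ such that $X^T/T$ is within $\varepsilon_j$ of $v$ at the end of attempt $j$, with probability bounded away from zero. By Fatou's lemma this happens infinitely often with positive probability. So $v$ is a limit point with positive probability, and $v\in S$. This completes the proof of Theorem~\ref{t1}.

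\subsection*{Insufficiency of bounded recall}

To prove Proposition~\ref{p1}, let $K=\{0,1,2\}$ and write the record as $(k_t,k_f)=(k,l)$. The table publishes a true story if $k=0$, and a false story if $k\ne0=l$. Otherwise it publishes a false story with odds $\omega_{11}=\omega_{22}=2$ and $\omega_{12}=\omega_{21}=1$. By Eq.~\ref{poly}, every $v\in P(x)$ has two properties.
\begin{enumerate}
\item[(a)] $v_{t1}+v_{t2}=0$ if and only if $v_{f1}+v_{f2}=0$.
\item[(b)] If the only non-zero responses are $k$ to true stories and $l$ to false stories, then $v_{fl}=\omega_{kl}v_{tk}$.
\end{enumerate}
Since $P(x)$ is closed and convex, enforcement along the path implies enforcement in the mean. So suppose that a memory-$L$ strategy enforces $P(x)$ in the mean. Its state is the window of the last $L$ outcomes.

For $k\in\{1,2\}$, let behavior $\mathsf T_k$ answer false stories with $0$, and true stories with $k$ or $0$ according to a fair coin. Receivers can reach any reachable window with positive probability by responding at random for a fixed time. If they then use $\mathsf T_k$ forever, property (a) gives $v_{tk}=0$, and so $v_t=0$. Hence no accessible recurrent class contains a true story. So from any reachable window, $\mathsf T_k$ leads in finite expected time to the window $s_f$ of $L$ outcomes $(f,0)$, where the transmitter surely publishes a false story. The symmetric behavior $\mathsf F_l$ leads to the window $s_t$ of $L$ outcomes $(t,0)$, where it surely publishes a true story.

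Let $A_k>0$ be the expected number of outcomes $(t,k)$ between $s_t$ and $s_f$ under $\mathsf T_k$. Let $B_l>0$ be the expected number of outcomes $(f,l)$ between $s_f$ and $s_t$ under $\mathsf F_l$. If the receivers alternate these two passages, the renewal-reward theorem and (b) give $\omega_{kl}=B_l/A_k$. Then $\omega_{11}\omega_{22}=\omega_{12}\omega_{21}$, which is false.

\subsection*{Sufficient conditions for a nonlinear law}

Suppose the intervals in Eq.~\ref{int} always have a connected union. We first show that $F$ is continuous. Take the patterns of two profiles $y,y'$. The ratio $\rho_i=F_i(y')/F_i(y)$ lies in $J_i$, and $\min\rho_i\le1\le\max\rho_i$. By connectedness, $|\log\rho_i|$ is at most the total length of the intervals $\log J_j$. That is,
\[
|\log\rho_i|\le\sum_j\Big(\max_k\log\frac{y'_{jk}}{y_{jk}}-\min_k\log\frac{y'_{jk}}{y_{jk}}\Big).
\]
So $F$ is continuous, and $\Gamma$ is closed among strictly positive arrays.

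Next we show that one can always move forward within $\Gamma$.

\medskip\noindent\emph{Claim. Given $W\in\Gamma$, responses $k_i$ and numbers $b_i>0$, there are $s_i\in[0,b_i]$, with $s_i=b_i$ for some $i$, such that $W+\sum_is_i\e_{ik_i}\in\Gamma$.}
\medskip

Replace each point mass at $k_i$ by a strictly positive distribution $q_i$. For $\xi$ in the box $\prod_i[0,|W_i|+b_i]$, let $Y(\xi)$ be the profile of the array with rows $W_i+\max(\xi_i-|W_i|,0)\,q_i$. Map $\xi$ to the largest multiple of $F(Y(\xi))$ that lies in the box. This map is continuous, so by Brouwer's theorem it has a fixed point $\xi$. The array $W'$ with rows $\xi_iY_i(\xi)$ lies in $\Gamma$.

Compare $W'$ with $W$. If $\xi_i\le|W_i|$, then $J_i$ is a single point, at most $1$. If $\xi_i>|W_i|$, then $J_i$ is a closed interval inside $(1,\infty)$. The second case occurs, because $\xi_i=|W_i|+b_i$ for some $i$. Connectedness therefore excludes the first case. So $W'_i=W_i+s_iq_i$ with $s_i=\xi_i-|W_i|\in(0,b_i]$. Let each $q_i$ tend to the point mass at $k_i$, and pass to a convergent subsequence. The limit of $W'$ is at least $W$, so it lies in $\Gamma$. This proves the claim.

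Choose $W^0\in\Gamma$ with $|W^0|=1$. The transmitter maintains a decomposition
\begin{equation}\label{ledger}
W^0+X^T=W^T+\sum_ib_i\e_{ik_i},\qquad W^0\le W^T\in\Gamma,\quad b\in[0,1]^m,\quad\min_ib_i=0,
\end{equation}
starting from $b=0$. It publishes a type $i$ with $b_i=0$, records the response as $k_i$, and sets $b_i=1$. If all entries of $b$ are now positive, it applies the claim, adds $\sum s_i\e_{ik_i}$ to $W^T$, and subtracts $s$ from $b$. This preserves Eq.~\ref{ledger}, so $|X^T-W^T|\le m$ in every round.

Finally we check that the play obeys $F$. Suppose $y^T$ tends to a profile $y$ along a subsequence. By Eq.~\ref{ledger}, the ratios $W^T_{ik}/(X^T_{ik}+1)$ lie between two positive constants. So the profiles of $W^T$ stay in a compact set of profiles, on which each $F_i$ is bounded away from zero. Every row of $W^T$ therefore has size of order $T$ along the subsequence. Hence the profile of $W^T$ also tends to $y$, and continuity gives $z^T\to F(y)$.

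\subsection*{Necessary conditions for a nonlinear law}

Suppose the union is disconnected for some pair. Rescale one member of the pair so that $1$ falls in a gap. This gives $U,U'\in\Gamma$ and a partition of $I$ into non-empty sets $I_1,I_2$, with $U_i\ll U_i'$ on $I_1$ and $U_j'\ll U_j$ on $I_2$.

Let $V=\min(U,U')$, and let $Z\le V$ be the largest element of $\Gamma$ with the same profile as $V$. Some row $i_0$ of $Z$ equals that of $V$. Exchanging $U$ and $U'$ if necessary, assume $i_0\in I_1$. Let $y$ be the profile of $U$. Then for some $\rho<1$,
\begin{equation}\label{race}
Z_{i_0}=U_{i_0},\qquad Z_i\text{ is a multiple of }y_i\ \ (i\in I_1),\qquad Z_j\ll\rho U_j\ \ (j\in I_2).
\end{equation}

Say that receivers answer a type \emph{according to} a distribution $q$ if they use a fixed sequence of responses whose first $L$ terms have counts $Lq+O(1)$. Suppose that from some round on, every type is answered according to a fixed positive distribution. Then $y^T$ converges to a profile, even if some types are published only finitely often. If the play obeys $F$, it follows that $z^T$ has a strictly positive limit. So every type is published infinitely often, and $X^T/T$ tends to the pattern that $F$ prescribes for those distributions.

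The receivers now repeat two stages, for $\ell=1,2,\dots$.
\begin{enumerate}
\item They answer according to the profile of $Z$, until a round $T\ge\ell$ in which $X^T/T$ is within $1/\ell$ of $Z/|Z|$. Put $L=T/|Z|$, so that $X^T=LZ+o(L)$ as $\ell\to\infty$.
\item They answer each $i\in I_1$ according to $y_i$. They answer each $j\in I_2$ according to the normalization of $\rho U_j-Z_j$ until its row total reaches $L\rho|U_j|$, and according to $y_j$ afterwards. The stage ends when all rows in $I_2$ have reached these totals.
\end{enumerate}
Suppose the play obeys $F$. By the preceding paragraph, every stage ends. By Eq.~\ref{race}, at the end of the second stage each row $i$ is within $o(L)$ of a multiple of $y_i$ of size at least $L|Z_i|$. So $y^T\to y$ along these times.

For large $\ell$, the row $j\in I_2$ that finishes last has total at most $L\rho|U_j|+1$. Row $i_0$ has total at least $L|U_{i_0}|-o(L)$. Along a subsequence with the same $j$,
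\[
\limsup\frac{z_j^T}{z_{i_0}^T}\le\rho\,\frac{|U_j|}{|U_{i_0}|}<\frac{F_j(y)}{F_{i_0}(y)}.
\]
So the play does not obey $F$. This completes the proof of Theorem~\ref{t2}.

For two types, the criterion says that $J_t$ and $J_f$ always meet. Equivalently, for all ordered pairs of profiles,
\[
\frac{\Omega(y')}{\Omega(y)}\le\max_k\frac{y'_{tk}}{y_{tk}}\cdot\max_k\frac{y_{fk}}{y'_{fk}}.
\]
It suffices to change one row at a time, and for one receiver this gives Eq.~\ref{mono}. On the surface $v_f^2=v_tv_{tc}$, a rule that engages with true stories forces $v_f=v_{tc}=\frac12$, and a rule that ignores them forces $v_f=v_{tc}=0$. The midpoint of two such patterns is off the surface. So the surface contains no $P(x)$, and Theorem~\ref{t1} rules out enforcement in the mean or with finite memory.

\subsection*{Necessary and sufficient conditions under inattention and noise}

\noindent\textbf{Necessity.}
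Suppose a finite-memory strategy, using distribution $p_s$ in state $s$, openly enforces Eq.~\ref{sys}. Under uniformly random $r$, its state is absorbed in a recurrent class $\mathcal C$ with some probability $\mu_{\mathcal C}$. Each class is closed under every choice of $r$. Applying Eq.~\ref{mdp} to each coordinate gives vectors $\gamma_{\mathcal C}$ and $h(s)$ in $\R^d$ with
\[
g(p_s,r)\le\gamma_{\mathcal C}+h(s)-\E[h(s')\,|\,s,r]\qquad(s\in\mathcal C).
\]
Receivers can play at random until absorption and then maximize any one coordinate. Hence $\sum\mu_{\mathcal C}\gamma_{\mathcal C}\le0$.

Fix $\Lambda$. In each class choose a state $s$ for which $\Lambda h(s)$ is lexicographically smallest. Put $p^{\mathcal C}=p_s$ and $H_{\mathcal C}(o)=h(s)-\E[h(s')\,|\,s,o]$, with $H_{\mathcal C}(o)=0$ if $o$ cannot occur in state $s$. The vectors $z\lex0$ form a convex cone, so $\Lambda H_{\mathcal C}(o)\lex0$. Now define
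\[
p=\sum_{\mathcal C}\mu_{\mathcal C}\,p^{\mathcal C},\qquad\hat g(o)=\sum_{\mathcal C}\frac{\mu_{\mathcal C}\,p^{\mathcal C}(i)}{p(i)}\,H_{\mathcal C}(o),
\]
where $i$ is the choice recorded in $o$, and $\hat g(o)=0$ if $p(i)=0$. Then $\Lambda\hat g(o)\lex0$. Under $(p,r)$ the mean of $\hat g$ is at least $g(p,r)-\sum\mu_{\mathcal C}\gamma_{\mathcal C}\ge g(p,r)$. So $(p,\hat g)$ is the required plan.

\head{Sufficiency.}
Let $\Sigma$ be the probability simplex in $\R^d$. Say that a plan \emph{covers} $\lambda\in\Sigma$ if $\lambda\cdot\hat g(o)\le0$ for all $o$. We first show that finitely many plans cover $\Sigma$.

Suppose not. Then some ultrafilter $\mathcal U$ on $\Sigma$ contains, for each plan, the set of points it fails to cover. Take limits along $\mathcal U$, and let ``almost all'' mean on a set in $\mathcal U$. Put $\phi_1(\lambda)=\lambda$. As long as $\phi_j\ne0$ for almost all $\lambda$, define
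\[
\xi_j=\lim\frac{\phi_j}{|\phi_j|}\in\Sigma,\qquad c_j(\lambda)=\max\{c:c\,\xi_j\le\phi_j(\lambda)\},\qquad\phi_{j+1}=\phi_j-c_j\xi_j\ge0.
\]
Then $c_j/|\phi_j|\to1$, and so $|\phi_{j+1}|/c_j\to0$. For almost all $\lambda$ we have $c_j>0$, and $\phi_{j+1}$ has smaller support than $\phi_j$. The construction therefore stops after $d'\le d$ steps. For almost all $\lambda$ we then have $\lambda=\sum_{j\le d'}c_j\xi_j$, with $c_{j+1}/c_j\to0$.

Let $\Lambda$ have rows $\xi_1,\dots,\xi_{d'}$, followed by zero rows, and take the plan supplied by the hypothesis. For each $o$, the sum $\sum_jc_j\,\xi_j\cdot\hat g(o)$ either vanishes or is dominated by its first non-zero term, which is negative. Since $O$ is finite, this plan covers almost all $\lambda$. That contradicts the choice of $\mathcal U$.

So let plans $(p_j,\hat g_j)$, $j=1,\dots,M$, cover $\Sigma$. For each $\mathbf o\in O^M$ and $\lambda\in\Sigma$ we have $\min_j\lambda\cdot\hat g_j(o_j)\le0$. By the minimax theorem there is a distribution $x(\mathbf o)$ on plans with
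\[
\sum_jx_j(\mathbf o)\,\hat g_j(o_j)\le0.
\]
Run the last-response strategy with table $x$, treating plans as story types and signals as responses. When plan $j$ is selected, draw the actual story from $p_j$. The state consists of the record and the selected plan.

Our analysis of last-response strategies made no assumption about how responses arise. So the average of $\hat g_{j_\tau}(o_\tau)$ has non-positive upper limit, both in the mean and almost surely. By Eq.~\ref{plan}, the bounded differences $g(i_\tau,r_\tau)-\hat g_{j_\tau}(o_\tau)$ have non-positive mean given the past, $j_\tau$ and $r_\tau$. The martingale law of large numbers gives the same two conclusions for $g$.

Finally, suppose the signal reveals $r$. Any $p$ then gives a plan with $\hat g(o)=g(p,r)$. Conversely, for any plan, $\Lambda g(p,r)$ is entrywise at most an average of the vectors $\Lambda\hat g(o)$, so it is $\lex0$ if they all are. This completes the proof of Theorem~\ref{t3}.

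\head{The two applications.}
Let $p$ now denote the probability of a false story. For $a_0=0$ the constraints are given by
\[
g(p,r)=\big(p(\eta-r),\ (1-p)(r-\eta)\big).
\]
Blackwell's condition holds: take $p=1$ if the probability of engagement is at least $\eta$, and $p=0$ otherwise. Now let $\Lambda$ have rows $(1,1)$ and $(1,0)$. The first entry of $\Lambda g$ is $(1-2p)(r-\eta)$, which forces $p=\frac12$. At $r=0$ we then have $\Lambda g=(0,\eta/2)$, so the condition of Theorem~\ref{t3} fails.

For $0<a_0<1$, let $w(p,r)$ be the receiver's expected payoff in one round. Fix $w_0\in(0,a_0\pi_t)$ and take $g=(w-w_0,\,w_0-w)$. It suffices to find one $p$ with a non-positive unbiased estimate of $w-w_0$, and another with a non-negative one. For the first, take $p=1$ and use the realized payoff minus $w_0$. For the second, take $p>0$ so small that $w(p,r)>w_0$ for both $r$. The outcome $(t,n)$ occurs only when $r=0$, and $(f,c)$ only when $r=1$. So the estimate
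\[
\frac{w(p,0)-w_0}{(1-p)(1-a_0)}\ \text{ at }(t,n),\qquad\frac{w(p,1)-w_0}{p(1-a_0)}\ \text{ at }(f,c),\qquad0\ \text{ otherwise}
\]
is non-negative and unbiased.

\subsection*{The largest engagement gap}

To prove Theorem~\ref{t4}, let $\bar q_f$ and $\bar q_t$ be the means of $q$ under the weights $fe^{\sigma w}$ and $(1-f)e^{\sigma w}$. Then
\[
E_f-E_t=(1-a_0)(\bar q_f-\bar q_t)-a_0\le1-2a_0.
\]

Finite memory can approximate any response $f$. Let $\omega$ be continuous and positive on $[0,1]$. The transmitter stores the responses to its last $M$ true stories. If $j$ of these were engagements, it publishes a false story with odds $\omega(j/M)$. The mean number of false stories before the next true one is then $\omega(j/M)$, and $j$ is binomial. So the long-run odds are the $M$th Bernstein polynomial of $\omega$ at $a_0+(1-a_0)q$. These polynomials converge uniformly to $\omega$. Hence every measurable $f:[0,1]\to[0,1]$ is an almost-everywhere limit of attainable responses. By dominated convergence, for each $\sigma$ we may optimize over all measurable $f$ with $0<\int f<1$.

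At $\sigma=0$, put $\bar f=\int f$. Since $0\le f\le1$, we have $\bar q_f\le1-\bar f/2$ and $\bar q_t\ge(1-\bar f)/2$. Both are equalities when $f$ is the indicator of $[1-\bar f,1]$. So the largest value of $\bar q_f-\bar q_t$ is $\frac12$, which gives $G(0)$.

For large $\sigma$, fix $0<\varepsilon<\frac12$ and put $w_0=\pi_t(a_0+(1-a_0)\varepsilon)>0$. On $[0,\varepsilon]$ take $f=0$, so that $w$ rises continuously to $w_0$. On $(\varepsilon,1-\varepsilon)$ take $f=1$, so that $w\le0$. On $[1-\varepsilon,1]$ take the continuous $f(q)\in(0,1)$ for which $w=w_0/2$.

True stories have weight at least a constant times $e^{3\sigma w_0/4}$ on the first interval, and at most $e^{\sigma w_0/2}$ elsewhere. False stories have weight at least a constant times $e^{\sigma w_0/2}$ on the last interval, and at most $1$ elsewhere. Hence $\liminf_{\sigma\to\infty}(\bar q_f-\bar q_t)\ge1-2\varepsilon$. Letting $\varepsilon\to0$ completes the proof.

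\section*{Comparison to previous results}

\subsection*{Dimou and McAvoy 2025, and Ueda 2022--2026}

Dimou and McAvoy \cite{DM} characterize when an arbitrary strategy can enforce one equation in expectation, and show that two-point reactive learning strategies suffice. They treat discounting, which we do not. They also note that nonlinear relations between expected payoffs generally cannot be enforced. Ueda gives the existence condition for memory-1 strategies \cite{Ueda22}, bounds their cumulative error \cite{Ueda26a}, and characterizes the control of one quantity by pure strategies in games with deterministic state transitions \cite{Ueda26b}. Memory-1 constructions for several relations, or for regions, appear in \cite{UT,Hao}.

For one equation $\varphi=0$ with observed actions, Theorem~\ref{t3} asks for two mixed actions, one securing $\varphi\ge0$ and the other $\varphi\le0$. This matches the two-point structure of \cite{DM}. Theorems~\ref{t1} and~\ref{t3} allow any number of simultaneous constraints, and Theorem~\ref{t2} gives bounded cumulative error for nonlinear laws. Our count of erased outcomes extends the telescoping argument of Akin \cite{Akin}.

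\subsection*{Blackwell 1956, and Lehrer and Solan 2009}

Blackwell's theorem \cite{Blackwell} identifies the closed convex sets that can be enforced with unbounded memory, and Perchet and Mannor \cite{PM} give conditions for convergence at rate $1/T$. Lehrer and Solan \cite{LS} show that a closed set is approachable with bounded memory exactly when it contains a convex approachable set. The necessity argument for Theorem~\ref{t1}(ii) is in the spirit of theirs. Their notion allows an arbitrarily small error, with memory depending on the error, and under it bounded recall and finite automata are equivalent.

Our results concern zero error. Theorem~\ref{t1} attains it with a fixed number of states, Proposition~\ref{p1} separates the two kinds of memory, and Theorem~\ref{t3} gives the condition that replaces Blackwell's. That finite memory can force a positive error is familiar from hypothesis testing \cite{HC}. Lexicographic half-spaces also arise in multidimensional energy games \cite{JLS}.

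\subsection*{Hou 1971 and Spinat 2002}

These authors \cite{Hou,Spinat} show that a closed set is approachable exactly when it has a subset satisfying Blackwell's separation condition. For laws, Theorem~\ref{t2} gives a direct test on pairs of patterns, and a deterministic strategy whose error in frequencies is of order $1/T$, where the general rate is $T^{-1/2}$. The bookkeeping in Eq.~\ref{ledger} resembles the way packet schedulers track a fluid schedule \cite{PG}.

\end{document}
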